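\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sss}{\bm{s}}

\title{Nonparametric identifiability of aggregated Hawkes processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hawkes processes are often fitted to counts of events over fixed bins of time and space. The existing guarantee that such counts identify the model requires a background intensity that is determined by its bin totals, and a family of excitation functions whose integrals cross fewer times than there are bins. We remove both requirements. When the record is unbounded in time, the distribution of the counts determines an arbitrary background intensity and an arbitrary integrable excitation function, for any choice of bins, unless the process is Poisson. We give corresponding results for spatio-temporal and mutually exciting processes. On a finite window the unrestricted statement is false for every number of bins. There we show that three equal bins determine both a continuous background and a smooth, bounded, decreasing excitation function, under a nondegeneracy condition that holds, for instance, whenever the background is constant.
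\end{abstract}

Many point patterns are recorded only as daily or regional totals, although the events excite each other on a much finer scale. The Hawkes process \citep{hawkes} describes such excitation through a background intensity and an excitation function. Before either is estimated from totals, one needs to know whether the distribution of the totals determines them.

Several estimation methods are available for aggregated data. \citet{kirchner} estimates the excitation function nonparametrically, with consistency as the bins shrink, and the approximation theory of \citet{uda} also concerns shrinking bins. For fixed bins, \citet{shlomovich} and \citet{chen} fit parametric models by Monte Carlo methods. \citet{cheysson} prove consistency of a Whittle estimator, assuming that the aliased spectral density of the counts identifies the parameter. The closest work is that of \citet{zhou}, who prove identifiability from $K$ temporal bins under two conditions: (a) distinct background intensities differ in their integral over some bin, and (b) the integrals of distinct excitation functions agree at no more than $K-1$ positive times. They verify these for exponential and Lomax densities when $K\ge3$, and give a spatio-temporal version under two further conditions. Their argument uses samples with very few events, and it does not resolve the shape of a function within a bin. We know of no nonparametric identifiability result for bins of fixed size.

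Here we use the whole distribution of the counts and dispense with (a) and (b). After fixing notation in Section~\ref{sec:model}, we show in Section~\ref{sec:unbounded} that aggregation of an unbounded temporal record causes no loss of identifiability at all, except for Poisson processes. We extend this to nonseparable spatio-temporal processes and to multivariate processes. In Section~\ref{sec:finite} we return to the finite window of \citet{zhou}. We show that some restriction is unavoidable there, and that three bins identify an infinite-dimensional class of models with decreasing excitation. Section~\ref{sec:param} treats parametric families, and Section~\ref{sec:disc} states what remains open. All proofs are in the Appendix.

\section{The Hawkes process}\label{sec:model}

\subsection{The temporal Hawkes process}

A temporal Hawkes process on $[0,T)$, $T\le\infty$, starts with no past events and has conditional intensity
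\[
\lambda^*(t)=\mu(t)+\sum_{i:t_i<t}\alpha\, g(t-t_i).
\]
Here $\mu\ge0$ is locally integrable, $0\le\alpha<\infty$, and $g$ is a probability density on $(0,\infty)$. We write $\phi=\alpha g$ and $H(t)=\int_0^t\phi$. Functions that agree almost everywhere are regarded as equal.

We work with the cluster representation of \citet{oakes}. Immigrants form a Poisson process with intensity $\mu$. Each event has a Poisson$(\alpha)$ number of offspring, placed at independent lags with density $g$. An immigrant and its descendants form a cluster. Bounded intervals contain finitely many events for every $\alpha$, so we do not require $\alpha<1$.

\subsection{The spatio-temporal and multivariate Hawkes processes}

In the spatio-temporal process, immigrants have intensity $u(t,\sss)$ on $[0,\infty)\times\R^2$, and displacements have density $g(t,\sss)$ on $(0,\infty)\times\R^2$. We do not assume that $g$ is separable.

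In the multivariate temporal process, events have types $1,\dots,L$. Immigrants of type $l$ have intensity $\mu_l(t)$. An event of type $m$ at time $t_i$ produces offspring of type $l$ with intensity $\phi_{ml}(t-t_i)$. We write $\Phi=(\phi_{ml})$ and $\alpha_{ml}=\int\phi_{ml}$.

\section{Aggregated Hawkes process}

\subsection{Aggregated event information}

The temporal bins are $B_k=[b_{k-1},b_k)$, with $0=b_0<b_1<\cdots$. The record is \emph{unbounded} if $b_k\to T=\infty$. It is a \emph{finite window} if there are $K$ bins and $b_K=T<\infty$. A \emph{cell} is a temporal bin, paired in the spatio-temporal case with a set from a countable partition of $\R^2$, and in the multivariate case with a type. The data are the counts $\bm N=(N_c)$ over all cells $c$. A quantity is \emph{identified} if it is the same in any two models under consideration that give $\bm N$ the same distribution.

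\subsection{Cluster formulation}

Let $\bm C=(C_c)$ be the cell counts of a single cluster, and $|\bm C|=\sum_cC_c$. For a bin endpoint $b$, define the finite measure
\[
\Lambda_b(A)=E\,\#\{\text{immigrants born before $b$ whose cluster has }\bm C\in A\}.
\]
Write $\mu_b$ and $u_b$ for the restrictions of $\mu$ and $u$ to times before $b$. Although the branching structure is latent, the next two lemmas show that much of it can be recovered in distribution.

\begin{lemma}[Cluster counts]\label{lem:levy}
In each of the three models, $\Lambda_b$ is identified for every endpoint $b$.
\end{lemma}

\begin{lemma}[Separation of generations]\label{lem:gen}
Consider an unbounded spatio-temporal record with $u\ne0$. Then $\alpha$ is identified. If $\alpha>0$, so is $\int_c u_b*g^{*j}$ for every endpoint $b$, cell $c$ and $j\ge0$. The same holds for a temporal record, with $\mu_b$ in place of $u_b$.
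\end{lemma}

\subsection{Identifiability based on an unbounded record}\label{sec:unbounded}

\begin{theorem}[Identifiability for an arbitrary temporal model]\label{thm:t}
Consider an unbounded record, with arbitrary bins, of a temporal Hawkes process with $\mu\neq0$ and $\alpha>0$. Then $\mu$, $\alpha$ and $g$ are identified among all temporal Hawkes processes.
\end{theorem}

The hypotheses cannot be weakened. If $\mu=0$ there are no events. If $\alpha=0$ the process is Poisson, and the counts determine only the integrals of $\mu$ over the bins. So any amount of excitation makes the background identifiable \emph{within} each bin. The bins may be far longer than the range of $g$, and their lengths may grow at any rate. The proof also covers the stationary process on $\R$ observed in equal bins. Thus, although the spectrum of the counts is aliased \citep{cheysson}, their distribution determines $g$ at every frequency.

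For spatio-temporal processes we consider backgrounds such that
\begin{equation}\label{eq:tail}
\text{for each $t$ there is $\epsilon>0$ with }\int_0^t\!\!\int_{\R^2}e^{\epsilon\|\sss\|}u(t',\sss)\dd\sss\dd t'<\infty .
\end{equation}
This includes every locally integrable background on a bounded spatial window.

\begin{theorem}[Identifiability for a spatio-temporal model]\label{thm:st}
Consider an unbounded record and the models with $u\ne0$, $\alpha>0$ and \eqref{eq:tail}.
\begin{enumerate}
\item[(i)] If the cells are the boxes of a regular rectangular grid, then $u$, $\alpha$ and $g$ are identified. No condition on $g$ is needed.
\item[(ii)] If the temporal bins are arbitrary and the spatial bins have uniformly bounded diameter, then $\alpha$ and $g$ are identified among the models with $\iint e^{\epsilon\|\sss\|}g<\infty$ for some $\epsilon>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Identifiability for a multivariate model]\label{thm:mv}
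Consider an unbounded record, with arbitrary bins, of $L\ge2$ processes. Among the models in which every $\mu_l\ne0$ and $(\alpha_{ml})$ is irreducible with spectral radius less than one, all the functions $\mu_l$ and $\phi_{ml}$ are identified.
\end{theorem}

By merging bins, Theorem~\ref{thm:mv} also applies when the processes are aggregated differently, provided their partitions share an unbounded set of endpoints.

\subsection{Identifiability based on a finite window}\label{sec:finite}

On a finite window the counts depend on $\alpha$ and $g$ only through the restriction of $\phi$ to $(0,T]$. Even this restriction is not identified in general.

\begin{proposition}[Failure on finite windows]\label{prop:fail}
For every finite window and every partition of it, there are smooth pairs $(\mu,\phi)$ and $(\tilde\mu,\tilde\phi)$, with positive backgrounds and $0<\alpha=\tilde\alpha<1$, that give the counts the same distribution, although $\mu\ne\tilde\mu$ and $\phi\ne\tilde\phi$ on $(0,T)$.
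\end{proposition}

A shape constraint restores identifiability. Let $\mathcal F$ be the class of pairs $(\mu,\phi)$ such that $\mu$ is continuous and positive on $[0,T]$, and $\phi\geq 0$ is integrable and continuously differentiable on $(0,T]$ with $\phi'<0$. We allow $\phi(0+)=\infty$. For such a pair, the equation
\begin{equation}\label{eq:w}
\int_0^t\phi(t-s)w(s)\dd s=\int_0^t\mu(s)\dd s,\qquad 0\le t\le T,
\end{equation}
has a unique continuous solution $w$ (Section~\ref{app:finite}). Call the pair \emph{nondegenerate} if $w$ is constant on no subinterval of $(0,T)$.

\begin{theorem}[Identifiability from three bins]\label{thm:fin}
Consider a finite window with $K\ge3$ bins. Suppose that $(\mu,\phi)\in\mathcal F$ is nondegenerate, and that $(\tilde\mu,\tilde\phi)\in\mathcal F$ gives the counts the same distribution.
\begin{enumerate}
\item[(i)] Then $\tilde\mu=\mu$ and $\tilde\phi=\phi$ on $(0,b_{K-2}]$.
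\item[(ii)] If neither of the last two bins is longer than $b_{K-2}$, as is the case for equal bins, then $\tilde\phi=\phi$ on $(0,T]$ and $\tilde\mu=\mu$ on $[0,b_{K-1}]$.
\item[(iii)] If in addition $\phi$ is bounded, then $\tilde\mu=\mu$ on $[0,T]$.
\end{enumerate}
\end{theorem}

Two members of $\mathcal F$ can have the same bin totals of $\mu$, and their functions $H$ can cross infinitely often. So $\mathcal F$ violates both conditions of \citet{zhou} for every $K$. In particular, the number of bins needed does not grow with the flexibility of the model. The proof evaluates the generating function of the counts at large negative arguments, where it reduces to an explicit obstacle problem.

\subsection{Parametric specifications}\label{sec:param}

\begin{proposition}\label{prop:nd}
A pair in $\mathcal F$ is nondegenerate if $\mu$ is nondecreasing, in particular if it is constant. It is also nondegenerate if $\mu$ and $\phi$ are real-analytic on $[0,T]$ and not proportional.
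\end{proposition}

Part (i) of Theorem~\ref{thm:fin} determines an analytic $\phi$ everywhere. Hence, with a constant background, any three bins identify $\alpha$ and $g$ within the class of all mixtures of exponential densities. This class contains the exponential and Lomax families of \citet{zhou}, and the result also distinguishes those two families from each other.

For smooth parametric families, Theorem~\ref{thm:t} gives a finite-window result with no shape constraint.

\begin{proposition}\label{prop:an}
Fix endpoints $b_k\to\infty$ and a compact box $\Theta\subset\R^d$. Let $\theta\mapsto(\mu_\theta,\phi_\theta)$ be one-to-one on $\Theta$, with $\mu_\theta\ne0$ and $\phi_\theta\ne0$. Suppose that, for each $t$, it is real-analytic near $\Theta$ as a map into $L^1[0,t]\times L^1[0,t]$. Then there is a finite $K$ such that $(N_1,\dots,N_K)$ identifies $\theta\in\Theta$.
\end{proposition}

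This covers gamma, Weibull and lognormal densities, with no need to count crossings. The proof gives no bound on $K$.

\section{Discussion}\label{sec:disc}

Theorem~\ref{thm:t} settles identifiability for unbounded temporal records, and Proposition~\ref{prop:fail} shows that it has no unrestricted analogue on finite windows. Several questions remain. First, we have not determined whether a finite window identifies an arbitrary $\phi$ when $\mu$ is known. In particular, Theorem~\ref{thm:fin} does not contain the theorem of \citet{zhou} for non-monotone families. Second, we do not know whether Theorem~\ref{thm:fin} needs nondegeneracy or three bins, or whether Theorem~\ref{thm:st}(i) needs \eqref{eq:tail}. Finally, our results concern distributions, and the proofs draw on rare, large clusters. They give no rate of estimation, and we expect features much finer than a bin to be hard to estimate.

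\appendix
\section{Theoretical proofs of identifiability}

Throughout, a tilde marks a second model that gives the counts the same distribution. A hat denotes the Laplace transform, except in the proof of Theorem~\ref{thm:st}(i).

\subsection{Clusters and generations}

\begin{proof}[Proof of Lemma~\ref{lem:levy}]
The vectors $\bm C$ of all clusters form a Poisson process whose sum is $\bm N$. Let $\Lambda$ be its intensity measure. For a finite set $J$ of cells and $\bm z\in[0,1]^J$,
\[
-\log E\prod_{c\in J}z_c^{N_c}=\int\Big(1-\prod_{c\in J}z_c^{C_c}\Big)\dd\Lambda<\infty .
\]
The Taylor coefficients identify $\Lambda\{(C_c)_{c\in J}=\bm k\}$ for every $\bm k\ne\bm0$.

An immigrant is the first event of its cluster. So $\Lambda_b$ is the restriction of $\Lambda$ to vectors with a nonzero entry in some cell before $b$. List these cells as $c_1,c_2,\dots$, and split that set into the disjoint pieces $\{C_{c_1}=\dots=C_{c_{i-1}}=0,\ C_{c_i}\ge1\}$. On each piece, the measure of every cylinder set is identified. Hence so is $\Lambda_b$.
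\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gen}]
Every event lies in some cell, so $|\bm C|$ is the size of the cluster. The fraction of the mass of $\Lambda_b$ on $\{|\bm C|=1\}$ is $e^{-\alpha}$. Taking $b$ with $\Lambda_b\neq0$ identifies $\alpha$.

The family tree of a cluster is a Poisson$(\alpha)$ Galton--Watson tree. Given the tree, the displacements along its edges are independent with density $g$. Let $Z_j$ be the size of generation $j$, and put $a_{nj}=E[Z_j;\,|\bm C|=n]$. These numbers depend only on $\alpha$, and
\[
\int C_c\,1\{|\bm C|=n\}\dd\Lambda_b=\sum_{j=0}^{n-1}a_{nj}\int_cu_b*g^{*j},\qquad n\ge1 .
\]
The left side is identified. The system is triangular, and its diagonal entry $a_{n,n-1}=\alpha^{n-1}e^{-n\alpha}$, the probability that the tree is a path on $n$ vertices, is positive.
\end{proof}

\subsection{Identifiability for aggregated temporal models}

We use the key renewal theorem in the following form \citep{athreya,saporta}. Let $Q$ be a square matrix of nonnegative integrable functions on $(0,\infty)$ with finite first moments. Suppose that $\int Q$ is irreducible with spectral radius one, and let $v$ and $v^*$ be its positive left and right eigenvectors. If $y$ is a continuous row vector that decays exponentially, then
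\begin{equation}\label{eq:ren}
\sum_{j\ge0}(y*Q^{*j})(t)\longrightarrow\frac{(\int y)\,v^*}{v\,(\int sQ(s)\dd s)\,v^*}\;v\qquad(t\to\infty).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:t}]
Lemma~\ref{lem:gen} identifies $\alpha$. Fix an endpoint $b$ with $\mu_b\ne0$. For $r>1$ put
\[
R_r(t)=\sum_{j\ge0}r^j\int_0^t\mu_b*g^{*j}.
\]
By Lemma~\ref{lem:gen}, $R_r(b_k)$ is identified for all $k$ and $r$. The function $\hat g$ decreases strictly from $1$ to $0$, so there is a unique $\lambda=\lambda(r)>0$ with $r\hat g(\lambda)=1$. Apply \eqref{eq:ren} with $Q(t)=re^{-\lambda t}g(t)$ and $y(t)=e^{-\lambda t}\int_0^t\mu_b$. This gives
\begin{equation}\label{eq:growth}
e^{-\lambda b_k}R_r(b_k)\longrightarrow\frac{\hat\mu_b(\lambda)}{-\lambda r\,\hat g'(\lambda)}\in(0,\infty).
\end{equation}
So $\lambda(r)=\lim_k b_k^{-1}\log R_r(b_k)$ is identified. As $r$ ranges over $(1,\infty)$, the relation $\hat g(\lambda(r))=1/r$ identifies $\hat g$ on $(0,\infty)$, and hence $g$. Now \eqref{eq:growth} identifies $\hat\mu_b$, and hence $\mu_b$. Let $b\to\infty$.
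\end{proof}

For the stationary process with bins $[k\Delta,(k+1)\Delta)$, stationarity extends the distribution of the counts to all $k\in\mathbb Z$. The argument of Lemma~\ref{lem:levy} identifies $\Lambda$ on the clusters whose first nonempty bin is $[0,\Delta)$. The rest of the proof applies with $\mu1_{[0,\Delta)}$ in place of $\mu_b$.

\subsection{Identifiability for aggregated spatio-temporal models}

\begin{proof}[Proof of Theorem~\ref{thm:st}]
Lemma~\ref{lem:gen} identifies $\alpha$. Fix an endpoint $b$ with $u_b\ne0$.

\emph{Part (i).} After shifting space and rescaling the axes, the cells are $\bm n+D$, with $D=[0,1)^3$ and $\bm n\in\mathbb Z^3$. Extend all functions by zero to negative times, write $\hat h(\omega)=\int e^{-i\omega\cdot x}h(x)\dd x$, and let $\gamma$ range over $2\pi\mathbb Z^3$. Put
\[
a(\omega)=\hat u_b(\omega)\int_De^{i\omega\cdot x}\dd x .
\]
This is the Fourier transform of $u_b*1_{-D}$. By \eqref{eq:tail}, $\hat u_b$ and $a$ are real-analytic on $\R^3$. By Lemma~\ref{lem:gen}, the sums
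\[
S_j(\omega)=\sum_{\bm n}e^{-i\omega\cdot\bm n}\int_{\bm n+D}u_b*g^{*j}
\]
are identified. We claim that, for every $\omega$ and $\epsilon>0$,
\begin{equation}\label{eq:alias}
S_j(\omega)=\sum_{\gamma:\,|\hat g(\omega+\gamma)|\ge\epsilon}a(\omega+\gamma)\,\hat g(\omega+\gamma)^j+o(\epsilon^j)\qquad(j\to\infty).
\end{equation}
The sum is finite by the Riemann--Lebesgue lemma.

To prove \eqref{eq:alias}, set $h_\omega(x)=\sum_{\bm n}h(x+\bm n)e^{-i\omega\cdot(x+\bm n)}$ for $h\in L^1(\R^3)$. This is an integrable function on the torus with Fourier coefficients $\hat h(\omega+\gamma)$, and $h\mapsto h_\omega$ preserves convolution. Thus $S_j(\omega)=\int_De^{i\omega\cdot x}((u_b)_\omega*g_\omega^{*j})(x)\dd x$. Write $g_\omega=P+P'$, where $P$ is the trigonometric polynomial formed by the coefficients of modulus at least $\epsilon$. Since $P*P'=0$, we have $g_\omega^{*j}=P^{*j}+P'^{*j}$. The first term gives the sum in \eqref{eq:alias}. By the spectral radius formula in $L^1$ of the torus, $\|P'^{*j}\|_1^{1/j}$ tends to the largest modulus of a Fourier coefficient of $P'$, which is less than $\epsilon$. This proves the claim.

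If a finite sum $\sum_ic_i\zeta_i^j$, with distinct $\zeta_i$ of modulus at least $\epsilon$, is $o(\epsilon^j)$, then inverting a Vandermonde matrix shows that every $c_i=0$. Hence \eqref{eq:alias} identifies
\[
W(\omega,\zeta)=\sum_{\gamma:\,\hat g(\omega+\gamma)=\zeta}a(\omega+\gamma)\qquad\text{for all $\omega$ and all }\zeta\ne0 .
\]
Since $g$ is a density, $\sup_{\|\omega\|\ge1}|\hat g(\omega)|<1$. So for $\omega$ near $0$ we have $|\hat g(\omega)|>\sup_{\gamma\ne0}|\hat g(\omega+\gamma)|$, and also $a(\omega)\ne0$. For such $\omega$, the value $\hat g(\omega)$ is the $\zeta$ of largest modulus with $W(\omega,\zeta)\ne0$, and $W$ equals $a(\omega)$ there. Thus $\hat u_b$ is identified near $0$, and everywhere by analyticity. Letting $b\to\infty$ identifies $u$.

Let $A\ne A'$ be finite subsets of $2\pi\mathbb Z^3$. The function $\sum_Aa(\omega+\gamma)-\sum_{A'}a(\omega+\gamma)$ is the Fourier transform of $u_b*1_{-D}$ times a nonzero trigonometric polynomial. It is therefore analytic and not identically zero, so it vanishes only on a null set. There are countably many such pairs. Hence, for almost every $\omega$ and all $\zeta\ne0$, the value $W(\omega,\zeta)$ determines the set $\{\gamma:\hat g(\omega+\gamma)=\zeta\}$. In particular it determines whether $\hat g(\omega)=\zeta$. So $\hat g$ is identified.

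\emph{Part (ii).} Choose a point $\sss_c$ in the spatial bin of each cell $c$. For small $\xi\in\R^2$, let $u^\xi(t)=\int e^{\xi\cdot\sss}u_b(t,\sss)\dd\sss$ and $g^\xi(t)=\int e^{\xi\cdot\sss}g(t,\sss)\dd\sss$. Because the diameters are bounded, the identified quantity
\[
\sum_jr^j\sum_{c\text{ before }b_k}e^{\xi\cdot\sss_c}\int_cu_b*g^{*j}
\]
is within a factor, independent of $k$, of $\sum_jr^j\int_0^{b_k}u^\xi*(g^\xi)^{*j}$. As in \eqref{eq:growth}, for $r>1/\int g^\xi$ its exponential growth rate is the root $\lambda$ of $r\int e^{-\lambda t}g^\xi(t)\dd t=1$. So the joint Laplace transform of $g$ is identified on an open set.
\end{proof}

\subsection{Identifiability for aggregated multivariate models}

\begin{proof}[Proof of Theorem~\ref{thm:mv}]
Fix an endpoint $b$ so large that $M_m=\int_0^b\mu_m>0$ for all $m$ in both models. Let $\bm S$ be the vector of totals by type in a cluster, and let $f_m(\bm z)=E\prod_lz_l^{S_l}$ when the immigrant has type $m$. Then $f_m=z_m\exp\{\sum_l\alpha_{ml}(f_l-1)\}$.

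\emph{The matrix $(\alpha_{ml})$.} Put $x_m=M_mf_m$, $a_{ml}=\alpha_{ml}/M_l$ and $\beta_m=M_me^{-\sum_l\alpha_{ml}}$, so that
\begin{equation}\label{eq:x}
x_m=\beta_mz_m\exp\Big(\sum_la_{ml}x_l\Big).
\end{equation}
Lemma~\ref{lem:levy} identifies $G=\sum_mx_m$, and hence its linear coefficients $\beta_m$. On the axis where only $z_l$ is nonzero, $G=x_l=:x$ solves $x=\beta_lz_le^{a_{ll}x}$. This identifies $a_{ll}$. On the same axis, for $m\ne l$, differentiating \eqref{eq:x} gives
\[
(1-a_{ll}x)\,\partial G/\partial z_m=\beta_m\,e^{a_{ml}x}\{1+(a_{lm}-a_{ll})x\}.
\]
The right side, as a function of $x$, determines $a_{ml}$. Now \eqref{eq:x} determines the power series $x_m(\bm z)$. Clusters are finite, so $M_m=x_m(\bm1)$. Thus $(\alpha_{ml})$ and the map $\bm z\mapsto\bm f(\bm z)$ are identified.

\emph{The kernels.} Let $D_f=\mathrm{diag}(\bm f)$. For an immigrant of type $m$ at time $0$, let $\Gamma_{ml}(A)$ be the expectation of $\prod_jz_j^{S_j}$ times the number of type $l$ events of its cluster in $A$. Conditioning on the Poisson process of its offspring gives $\Gamma=D_f\delta_0+D_f\Phi*\Gamma$. Let $\bm\mu_b$ be the row vector of backgrounds restricted to $[0,b)$. Then Lemma~\ref{lem:levy} identifies
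\[
R_{\bm f}(t)=\sum_{j\ge0}\int_0^t(\bm\mu_bD_f)*(\Phi D_f)^{*j}
\]
at every endpoint $t$, for $\bm f$ in the open set $\bm f((0,1)^L)$. This is an entire function of $\bm f$, so it is identified for every positive $\bm f$.

Fix $\lambda>0$ and a positive row vector $v$, and choose $f_l=v_l/(v\hat\Phi(\lambda))_l$. Then $v\hat\Phi(\lambda)D_f=v$. By \eqref{eq:ren} with $Q(t)=e^{-\lambda t}\Phi(t)D_f$, the vector $e^{-\lambda b_k}R_{\bm f}(b_k)$ tends to a positive multiple of $v$. The matrix $(\alpha_{ml})D_f$ is common to both models and has spectral radius greater than one. So in the second model the same conclusion holds for some $\tilde\lambda>0$ and some positive $\tilde v$ with $\tilde v\hat{\tilde\Phi}(\tilde\lambda)D_f=\tilde v$. Comparing the limits gives $\tilde\lambda=\lambda$ and $\tilde v\propto v$. Hence $v\hat{\tilde\Phi}(\lambda)=v\hat\Phi(\lambda)$. Since $v$ and $\lambda$ are arbitrary, $\tilde\Phi=\Phi$.

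\emph{The backgrounds.} Fix $\lambda>0$ and a positive column vector $q$, and now choose $f_l=q_l/(\hat\Phi(\lambda)q)_l$. The right eigenvector is $v^*=\hat\Phi(\lambda)q$, and $D_fv^*=q$. The limit in \eqref{eq:ren} is $\hat{\bm\mu}_b(\lambda)q$ times an identified positive vector. So $\bm\mu_b$ is identified. Let $b\to\infty$.
\end{proof}

\subsection{Identifiability on a finite window}\label{app:finite}

\paragraph{The potential measure.} Let $(\mu,\phi)\in\mathcal F$. Extend $\phi$ to a continuous nonincreasing function on $(0,\infty)$ with bounded support. It is then the tail of the L\'evy measure of a subordinator without drift. Let $U$ be the potential measure of this subordinator, and write $U(p)=U([0,p])$. By a theorem of \citet{kesten} (see \citealp[Section III.2]{bertoin}),
\begin{equation}\label{eq:U}
\int_{[0,x)}\phi(x-s)\,U(\mathrm ds)=1\qquad\text{for every }x>0 .
\end{equation}
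The measure $U$ has no atom in $(0,\infty)$, since the left side would jump upward there. It charges every subinterval of $(0,T)$, since otherwise the left side would decrease strictly there.

By \eqref{eq:U}, convolution with $\phi$ and convolution with $U$ are both injective on any interval $[0,a]$. The solution of \eqref{eq:w} is $w(t)=\int_{[0,t]}\mu(t-s)U(\mathrm ds)$, which is continuous, and positive for $t>0$. For $p,q>0$ with $p+q\le T$, put
\[
\Pi(p,q)=\int_{[0,p]}\phi(p+q-s)\,U(\mathrm ds).
\]
This function is positive and continuous. Its derivative $\Pi_q$ in $q$ is negative and continuous, and $\Pi(p,0+)=1$ by \eqref{eq:U}. Fubini's theorem gives
\begin{equation}\label{eq:Pi}
\Pi(p,q)=\phi(q)U(p)+\int_0^p\Pi_q(p',q)\dd p' .
\end{equation}

The next lemma rests on a maximum principle of the kind used for fractional derivatives \citep{luchko}.

\begin{lemma}[Large-parameter limit]\label{lem:lim}
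Let $0<\Delta<T$ and $\theta>0$. Let $y_n$ be continuous on $[0,\Delta]$, each the sum of a nonincreasing function and a function bounded uniformly in $n$. Suppose that $y_n/n\to\psi$ pointwise on $(0,\Delta]$, where $\psi\ge0$ is continuous. Let $V_n$ be continuous on $[0,\Delta]$, with $V_n=\exp(n\theta-y_n-\phi*V_n)$. Let $\ell(r)$ be the length of $\{\psi<r\}$. Then, for every continuous $\chi$,
\[
\frac1n\int_0^\Delta\chi V_n\longrightarrow\int_0^\theta1\{\ell(r)>0\}\int_{[0,\ell(r)]}\chi(\Delta-\ell(r)+s)\,U(\mathrm ds)\dd r .
\]
\end{lemma}

\begin{proof}
We start with a comparison principle. Let $A$ and $B$ be nondecreasing Lipschitz functions on $(-\infty,\Delta]$ that vanish near $-\infty$ and are $C^1$ on $(0,\Delta]$. Suppose that $A\le B$ on $(-\infty,0]$, and that $A'e^{\phi*A'}<B'e^{\phi*B'}$ on $(0,\Delta]$. Then $A\le B$. Otherwise $W=A-B$ attains a positive maximum at some $x\in(0,\Delta]$, where $W'(x)\ge0$. Writing $\{\phi>r\}=(0,s_r)$, we also have
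\[
(\phi*W')(x)=\int_0^\infty\{W(x)-W(x-s_r)\}\dd r\ge0 .
\]
These two inequalities contradict the strict inequality at $x$.

Let $M_n(x)=\int_0^xV_n$, with $M_n=0$ for $x<0$. Then $M_n'e^{\phi*M_n'}=e^{n\theta-y_n}$ on $(0,\Delta]$. Let $h=(\theta-\psi)_+$, which is nondecreasing. Extend it continuously to $0$ and as a constant beyond $\Delta$. Fix $\eta>0$. By monotonicity, for large $n$,
\[
\theta-y_n/n\le h+\eta\ \text{ on }[0,\Delta],\qquad \theta-y_n/n\ge h-\eta\ \text{ on }E=\{x\in[\eta,\Delta]:h(x)\ge2\eta\}.
\]

Let $h^+$ be the convolution of $(h+2\eta)1_{[0,\infty)}$ with a smooth probability density on $[-\eta,0]$, and let $B=n\,U*h^++x_+$. On $(0,\Delta]$ we have $B'\ge1$ and, by \eqref{eq:U}, $\phi*B'\ge nh^+\ge n(h+2\eta)$. Hence $M_n\le B$ for large $n$.

Let $h^-$ be the convolution of $(h-2\eta)_+1_{[\eta,\infty)}$ with a smooth probability density on $[0,\eta]$, and let $A=n\,U*h^-$. Off $E$ we have $A'=0$. On $E$ we have $A'=O(n)$ and $\phi*A'=nh^-\le n(h-2\eta)$. Hence $A\le M_n$ for large $n$.

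Let $n\to\infty$ and then $\eta\to0$. Since $U$ has no atom at any $x>0$, we obtain, for $0<x\le\Delta$,
\[
\frac{M_n(x)}n\longrightarrow\int_{[0,x)}h(x-s)\,U(\mathrm ds)=\int_0^\theta U\big([0,x-\Delta+\ell(r))\big)\dd r .
\]
The last step uses $h(x)=\int_0^\theta1\{x>\Delta-\ell(r)\}\dd r$. At $x=\Delta$, and at all but countably many other $x$, this limit is the distribution function of the measure in the statement. Weak convergence follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fin}, parts (i) and (ii)]
Reverse time by setting $x=T-t$, and put $m(x)=\mu(T-x)$. Let $I_1,I_2,I_3$ be the images of $B_K$, $B_{K-1}$ and $[0,b_{K-2})$. They are consecutive intervals, with lengths $\Delta_1,\Delta_2$ and $\Delta_3=b_{K-2}$.

\emph{Step 1: the generating function.} Let $z(x)=z_k$ on $I_k$, with $|z_k|\le1$. Let $F(x)$ be the expected product of $z$ over the events in the window of a cluster started at $x$. Conditioning on the first generation gives
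\begin{equation}\label{eq:F}
F=z\exp(-H+\phi*F).
\end{equation}
By Lemma~\ref{lem:levy}, each integral $\int_{I_k}mF$ is identified. For $z=-\zeta<0$, the function $V=-F$ solves
\begin{equation}\label{eq:V}
V=\zeta\exp(-H-\phi*V).
\end{equation}
This equation has a unique bounded solution for every $(\zeta_1,\zeta_2,\zeta_3)\in(0,\infty)^3$. Indeed, any solution lies in $\{0\le V\le\max\zeta\}$. The right side maps this set into itself, and is a contraction there in the norm $\sup e^{-cx}|V(x)|$ for large $c$. The linearization $I+V\phi*$ is invertible for the same reason. By the analytic implicit function theorem, $V$ is real-analytic in $\zeta$. So the integrals $\int_{I_k}mV$ are identified for all positive $\zeta$.

\emph{Step 2: the limit.} Take $(\zeta_1,\zeta_2,\zeta_3)=(e^n,e^{\theta n},e^{\vartheta n})$ with $\theta,\vartheta>0$. We apply Lemma~\ref{lem:lim} on $I_1,I_2,I_3$ in turn, measuring position from the left end of each. The function $y_n$ is $H$ plus the contribution of the earlier intervals to $\phi*V$. That contribution is nonincreasing because $\phi$ is.

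On $I_1$ the input $y_n/n$ tends to $0$, so $V/n$ converges weakly to $U$. The limiting input on $I_2$ is therefore
\[
\psi(x)=\Pi(\Delta_1,x).
\]
It decreases strictly from $1$ to $r_0=\psi(\Delta_2)>0$. Put $\ell(r)=\Delta_2-\psi^{-1}(r)$ for $r_0\le r<1$. Then
\begin{equation}\label{eq:A}
\frac1n\int_{I_2}mV\longrightarrow\int_{r_0}^\theta w_2(\ell(r))\dd r,\qquad w_2(p)=\int_{[0,p]}\mu(\Delta_3+p-s)\,U(\mathrm ds),
\end{equation}
for $r_0\le\theta<1$, and the limit is $0$ for $\theta\le r_0$. For $r_0\le\theta<1$, the limiting input on $I_3$ is
\begin{equation}\label{eq:psi}
\psi_\theta(q)=\Pi(\Delta_1,\Delta_2+q)+\int_{r_0}^\theta\Pi(\ell(r),q)\dd r .
\end{equation}
It decreases strictly from $\psi_\theta(0+)=r_0+(\theta-r_0)=\theta$ to $\psi_\theta(\Delta_3)>0$. Hence
\begin{equation}\label{eq:B}
\frac1n\int_{I_3}mV\longrightarrow\int_{\psi_\theta(\Delta_3)}^\vartheta w\big(\Delta_3-\psi_\theta^{-1}(r)\big)\dd r
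\end{equation}
for $\psi_\theta(\Delta_3)\le\vartheta<\theta$, and the limit is $0$ for smaller $\vartheta$.

\emph{Step 3: the models agree up to changes of variable.} The limits \eqref{eq:A} and \eqref{eq:B} are identified, and their integrands are positive in the interior. So the thresholds $r_0$ and $\psi_\theta(\Delta_3)$ are identified, and so are the integrands. We can therefore define
\[
\sigma=\ell\circ\tilde\ell^{-1},\qquad\tau_\theta=\psi_\theta^{-1}\circ\tilde\psi_\theta .
\]
These extend to increasing homeomorphisms of $[0,\Delta_2]$ and $[0,\Delta_3]$, respectively. In the interior they satisfy
\begin{equation}\label{eq:ww}
w_2(\sigma(p))=\tilde w_2(p),\qquad w(\Delta_3-\tau_\theta(q))=\tilde w(\Delta_3-q).
\end{equation}
For fixed $q$, the map $\theta\mapsto\tau_\theta(q)$ is continuous, and by \eqref{eq:ww} the function $w(\Delta_3-\cdot)$ is constant on its image. By nondegeneracy the image is a point. So $\tau_\theta=\tau$ does not depend on $\theta$. Both $\sigma$ and $\tau=\tau_{r_0}$ are $C^1$ in the interior, because $\Pi_q<0$. Differentiating $\psi_\theta(\tau(q))=\tilde\psi_\theta(q)$ in $\theta$ gives
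\begin{equation}\label{eq:PP}
\Pi(\sigma(p),\tau(q))=\tilde\Pi(p,q),\qquad0<p<\Delta_2,\quad0<q<\Delta_3 .
\end{equation}

\emph{Step 4: $\tau$ is the identity.} As $p\to0$, $\Pi(p,q)/U(p)\to\phi(q)$. So by \eqref{eq:PP}, $U(\sigma(p))/\tilde U(p)$ tends to $\tilde\phi(q)/\phi(\tau(q))$. This ratio is therefore a constant $c>0$. Substituting \eqref{eq:Pi} into \eqref{eq:PP} shows that
\[
\frac1{\phi(\tau(q))}\Big\{\int_0^{\sigma(p)}\Pi_q(p',\tau(q))\dd p'-\int_0^p\tilde\Pi_q(p',q)\dd p'\Big\}=c\,\tilde U(p)-U(\sigma(p)).
\]
The right side does not depend on $q$. Differentiate the left side in $p$, and use $\tilde\Pi_q(p,q)=\tau'(q)\Pi_q(\sigma(p),\tau(q))$, which follows from \eqref{eq:PP}. We find that
\[
\frac{\Pi_q(\sigma(p),\tau(q))}{\phi(\tau(q))}\,\{\sigma'(p)-\tau'(q)\}\quad\text{does not depend on }q .
\]
By the mean value theorem there are $p_0$ and $q_0$ with $\sigma'(p_0)=\tau'(q_0)=1$. So for $p=p_0$ the expression vanishes for all $q$. Since $\Pi_q<0$, this gives $\tau'\equiv1$.

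Thus $\tilde\phi=c\phi$ and $\tilde w=w$ on $(0,\Delta_3]$. By \eqref{eq:w}, $\tilde\mu=c\mu$ there. The probability of no event before $\Delta_3$ is $\exp(-\int_0^{\Delta_3}\mu)$, so $c=1$. This proves (i).

\emph{Step 5: longer lags.} We use the following observation. Suppose that $\phi=\tilde\phi$ on $(0,a]$, that $p\le a$ and $a+p\le T$, and that $\Pi(p,q)=\tilde\Pi(p,q)$ for $0<q\le a$. Then $\phi=\tilde\phi$ on $(0,a+p]$. Indeed, $U=\tilde U$ on $[0,a]$ by \eqref{eq:U}. The function $\delta=\phi-\tilde\phi$ vanishes on $(0,a]$. So $\delta*U=0$ on $(0,p]$, and $(\delta*U)(p+q)=\Pi(p,q)-\tilde\Pi(p,q)=0$ for $0<q\le a$. Hence $\delta=0$ on $(0,a+p]$.

Now assume $\Delta_1,\Delta_2\le\Delta_3$. Letting $p\to\Delta_2$ in \eqref{eq:PP}, we may apply the observation with $(a,p)=(\Delta_3,\Delta_2)$. So $\phi=\tilde\phi$ on $(0,\Delta_2+\Delta_3]$. This interval contains $(0,\Delta_1+\Delta_2]$, so $\psi=\tilde\psi$ and $\sigma$ is the identity. Together with $\psi_{r_0}=\tilde\psi_{r_0}$, this gives $\Pi(\Delta_1,q)=\tilde\Pi(\Delta_1,q)$ for $0<q\le\Delta_2+\Delta_3$. The observation with $(a,p)=(\Delta_2+\Delta_3,\Delta_1)$ now gives $\phi=\tilde\phi$ on $(0,T]$. Finally, $w_2=\tilde w_2$ by \eqref{eq:ww}, and so $\mu=\tilde\mu$ on $B_{K-1}$. This proves (ii).
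\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fin}, part (iii)]
Write $\Delta=\Delta_1$, $a=\phi(0+)<\infty$ and $\kappa=\phi(\Delta)>0$. Let $d=m-\tilde m$ on $[0,\Delta]$, so that $d(\Delta)=0$ by (ii). For a complex constant $z$, let $F_z$ solve \eqref{eq:F} on a maximal subinterval of $[0,\Delta]$. By the standard theory of Volterra equations, the solution continues as long as it stays bounded, and on compact subintervals it depends holomorphically on $z$. The two models have the same $\phi$, so $\int_0^\Delta d\,F_z=0$ for $|z|<1$.

\emph{The upper half-plane.} Let $z=re^{i\eta}$ with $0<\eta<\pi$. Then $\arg F_z=\eta+\phi*\operatorname{Im}F_z$. While this is less than $\pi$, it is at least $\eta$, and $\operatorname{Im}F_z>0$. At a first point where it reached $\pi$, its derivative $a\operatorname{Im}F_z+\phi'*\operatorname{Im}F_z$ would be negative, which is impossible. So
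\begin{equation}\label{eq:pick}
\operatorname{Im}F_z>0,\qquad\phi*\operatorname{Im}F_z<\pi .
\end{equation}
Since $\operatorname{Re}F_z\le|\cot\eta|\operatorname{Im}F_z$, it follows that $\log|F_z|$ is bounded above. So $F_z$ exists on $[0,\Delta]$. By analytic continuation, $\int_0^\Delta d\operatorname{Im}F_z=0$.

\emph{Blow-up for real arguments.} For $z=r\ge1$, let $x^*(r)\le\Delta$ be the right end of the interval of existence, and let $J(x)=\int_0^xF_r$. If $x^*(r)<\Delta$, then $J(x)\to\infty$ as $x\uparrow x^*(r)$. From $J'\ge re^{-H(\Delta)+\kappa J}$ we get
\[
x^*(r)-x\le(\kappa r)^{-1}e^{H(\Delta)-\kappa J(x)}\qquad(x<x^*(r)).
\]
This bound and continuous dependence on $r$ show that $x^*$ is continuous. Also $x^*(1)=\Delta$, and $x^*(r)\to0$ as $r\to\infty$. So $x^*$ takes every value in $(0,\Delta)$.

\emph{An atom at the blow-up point.} Fix $r$ with $x^*=x^*(r)<\Delta$. By \eqref{eq:pick}, the measures $\operatorname{Im}F_{re^{i\eta}}\dd x$ have mass at most $\pi/\kappa$. Let $\rho$ be a weak limit along a sequence $\eta\downarrow0$. Then $\int d\dd\rho=0$, and $\rho$ vanishes on $[0,x^*)$.

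We claim that $\rho(\{x^*\})\ge\pi/a$. If not, there is $\epsilon>0$ such that $\arg F_z\le\pi-\epsilon$ on $[0,x^*+\epsilon]$ for all small $\eta$ in the sequence. There $|F_z|\le\operatorname{Re}F_z+\cot(\epsilon/2)\operatorname{Im}F_z$. So by \eqref{eq:F} and \eqref{eq:pick}, the function $J_z(x)=\int_0^x|F_z|$ satisfies $J_z'\ge c_0e^{\kappa J_z}$, with $c_0>0$ independent of $\eta$. Integrating over $[x^*,x^*+\epsilon]$ gives $e^{-\kappa J_z(x^*)}\ge\kappa c_0\epsilon$. But $J_z(x^*)\to\infty$ as $\eta\to0$, by Fatou's lemma. This proves the claim.

\emph{Conclusion.} Suppose that $d\ne0$, and let $\bar x=\sup\{x:d(x)\ne0\}$. Choose $\epsilon<\bar x$ with $\phi(\epsilon)>2a/3$, and let $O=(\bar x-\epsilon,\bar x)$. Choose $r$ so that $x^*\in O$ and $|d(x^*)|>\frac12\sup_O|d|$. By \eqref{eq:pick}, $\rho(O)\le\pi/\phi(\epsilon)<3\pi/(2a)$. Hence $\rho(O\setminus\{x^*\})<\frac12\rho(\{x^*\})$. Since $d=0$ on $[\bar x,\Delta]$, the atom dominates the integral, and $\int d\dd\rho\ne0$. This is a contradiction.
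\end{proof}

\subsection{Proofs of the propositions}

\begin{proof}[Proof of Proposition~\ref{prop:fail}]
Let $0<\delta<\min(b_1,\,T-b_{K-1},\,T/2)$ and $\mu\equiv1$. Let $\phi$ be smooth, zero on $[0,T-\delta]$ and positive on $(T-\delta,T)$, with integral less than one. Let $\chi$ be an increasing smooth diffeomorphism of $[0,\delta]$ that equals the identity near the endpoints but not everywhere. For $t\in[0,\delta]$ define
\[
\tilde\mu(t)=\chi'(t),\qquad\tilde\phi(T-t)=\phi(T-\chi(t))\,\chi'(t),
\]
and leave both functions unchanged elsewhere. Then $\tilde H(T-t)=H(T-\chi(t))$ on $[0,\delta]$, so $\tilde\phi\ne\phi$. Clearly $\tilde\mu\ne\mu$.

In both models, only immigrants in $[0,\delta)\subset B_1$ can have offspring in the window. Those offspring fall in $B_K$ and have none of their own there. An immigrant at $t$ has a Poisson number of them, with mean $H(T-t)$ in the first model and $H(T-\chi(t))$ in the second. The map $\chi$ carries the second model's immigrant process on $[0,\delta)$ to the first's. So the counts have the same distribution.
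\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nd}]
If $\mu$ is nondecreasing, then $w(t)=\int_{[0,t]}\mu(t-s)U(\mathrm ds)$ is strictly increasing, because $\mu>0$ and $U$ charges every subinterval of $(0,T)$.

In the analytic case, \eqref{eq:w} gives $\phi(0)w+\phi'*w=\mu$. The successive approximations for this equation converge uniformly on a convex complex neighborhood of $[0,T]$, so $w$ is analytic. If $w$ is constant on an interval, it is constant on $[0,T]$. Then $\mu=w\phi$ by \eqref{eq:w}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:an}]
The probability of given counts $n_1,\dots,n_K$ is the integral of the likelihood
\[
\prod_i\Big\{\mu(t_i)+\sum_{j<i}\phi(t_i-t_j)\Big\}\exp\Big\{-\int_0^{b_K}\mu-\sum_iH(b_K-t_i)\Big\}
\]
over the ordered times compatible with those counts. Expanding the product shows that this is an entire function of $(\mu,\phi)\in L^1[0,b_K]^2$. So it is real-analytic in $\theta$.

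Consider the differences of these probabilities at $\theta$ and $\theta'$, over all $K$ and all counts. By Theorem~\ref{thm:t}, their common zero set in $\Theta\times\Theta$ is the diagonal. The ring of germs of real-analytic functions along a compact semianalytic set is Noetherian \citep{frisch}. So finitely many of the differences generate the same ideal, and they have the same common zeros. Take $K$ to be the largest number of bins that they involve.
\end{proof}

\end{document}
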